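\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\hG}{\widehat{\mathcal{G}}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}

\title{A short proof that the profinite completion of Grigorchuk's group is not finitely presented}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benli proved that the profinite completion $\hG$ of the first Grigorchuk group $\G$ has no finite profinite presentation, and that $H^2(\hG,\F_2)$ has infinite dimension. We deduce both statements from the fact that $\G$ is the limit of a non-stabilizing sequence of epimorphisms between residually $2$ groups. No presentation or Schur multiplier has to be computed.
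\end{abstract}

The first Grigorchuk group $\G$ is an infinite $2$-group generated by three automorphisms of the binary rooted tree \cite{Gri80}. A classical argument with word lengths shows that it is not finitely presented \cite[Chapter VIII]{Har}. Such a statement need not pass to the profinite completion. That it does for $\G$ is a theorem of Benli.

\begin{mainthm}[Benli \cite{Ben}]
The group $\hG$ is pro-$2$, its minimal number of topological generators is $3$, and it admits no finite presentation as a profinite group.
\end{mainthm}

Benli's proof rests on a computation of the Schur multipliers of the congruence quotients of $\G$. The purpose of this note is to show that the classical length argument is enough. There are two steps.

\begin{enumerate}
\item Write $\G=\Gamma/\Omega$ with $\Gamma=C_2*(C_2\times C_2)$. Then $\Omega$ is an ascending union of normal subgroups $\Omega_n\ne\Omega$ of $\Gamma$, and each $\Gamma/\Omega_n$ is residually $2$ (Theorem \ref{chain}).
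\item Any chain of this kind yields infinitely many classes in $H^2(\hG,\F_2)$, because chief factors of finite $2$-groups are central (Theorem \ref{criterion}).
\end{enumerate}

The only fact about $\G$ that we use without proof is that it is an infinite $2$-group. Section 1 defines $\G$ and lists the textbook results we need. Section 2 states the two steps and relates them to earlier work, and Section 3 proves them.

\medskip
\noindent\textbf{Notation.} Throughout, $p$ is a prime, $\F_p$ is the field with $p$ elements and $C_2$ is the group of order $2$. We write $\widehat G$ for the profinite completion of $G$ and $\widehat G_p$ for its pro-$p$ completion. A group is \emph{residually $p$} if each nontrivial element survives in some finite $p$-group quotient. For profinite groups, homomorphisms and cohomology are continuous, and the action on $\F_p$ is trivial.

\section{Preliminaries}

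\subsection*{The Grigorchuk group}

For a group $H$ let $H\wr C_2=(H\times H)\rtimes\langle\varepsilon\rangle$, where the involution $\varepsilon$ exchanges the two coordinates. Put
\[
\Gamma=\langle a,b,c,d\mid a^2,\,b^2,\,c^2,\,d^2,\,bcd\rangle
=\{1,a\}*\{1,b,c,d\}.
\]
The assignments
\[
\psi(a)=\varepsilon,\qquad \psi(b)=(a,c),\qquad \psi(c)=(a,d),\qquad \psi(d)=(1,b)
\]
respect the five relations, so they define a homomorphism $\psi\colon\Gamma\to\Gamma\wr C_2$. The finite words over $\{0,1\}=\F_2$ are the vertices of the binary rooted tree. The group $\Gamma$ acts on them from the right by fixing the empty word and setting, recursively,
\[
(xv)\cdot w=(x+i)\,(v\cdot w_x)\qquad\text{if }\psi(w)=(w_0,w_1)\varepsilon^i .
\]
Here $x$ is a letter and $v$ is a word.

\begin{defn}
Let $\Omega$ be the kernel of this action. The \emph{Grigorchuk group} is $\G=\Gamma/\Omega$.
\end{defn}

An element $w$ acts trivially exactly when $i=0$ and both $w_0$ and $w_1$ act trivially. Thus
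\begin{equation}\label{rec}
\Omega=\psi^{-1}(\Omega\times\Omega).
\end{equation}

\begin{mainthm}[Grigorchuk \cite{Gri80}]
The group $\G$ is infinite, and the order of each of its elements is a power of $2$.
\end{mainthm}

Let $s_k(w)\in\F_2$ be the parity of the permutation that $w$ induces on the words of length $k$. The element $a$ induces $2^{k-1}$ disjoint transpositions. If $\psi(w)=(w_0,w_1)$, then $s_1(w)=0$ and $s_{k+1}(w)=s_k(w_0)+s_k(w_1)$. Hence the homomorphism $(s_1,s_2,s_3)\colon\G\to\F_2^3$ is given by
\begin{equation}\label{signs}
a\mapsto(1,0,0),\quad b\mapsto(0,1,1),\quad c\mapsto(0,1,0),\quad d\mapsto(0,0,1).
\end{equation}
In particular it is onto, and none of $a,b,c,d$ lies in $\Omega$.

\subsection*{Free groups and cohomology}

We use two standard facts from \cite[Chapter 6]{Rob}. Free groups are residually $p$ for every $p$. A subgroup of a free product that meets every conjugate of every factor trivially is free (Kurosh).

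Let $R$ be a closed normal subgroup of a profinite group $P$. Write $\Hom(R,\F_p)^P$ for the group of homomorphisms $R\to\F_p$ that are invariant under conjugation by $P$. The inflation--restriction sequence \cite[(1.6.7)]{NSW} contains the exact sequence
\begin{equation}\label{five}
\Hom(P,\F_p)\to\Hom(R,\F_p)^P\to H^2(P/R,\F_p)\to H^2(P,\F_p).
\end{equation}

\section{Main Theorems}

\subsection*{Approximation by residually $2$ groups}

Define normal subgroups of $\Gamma$ by
\[
\Omega_0=1,\qquad \Omega_{n+1}=\psi^{-1}(\Omega_n\times\Omega_n).
\]

\begin{thm}\label{chain}
The subgroups $\Omega_n$ form an ascending chain with union $\Omega$. For every $n$, the group $\Gamma/\Omega_n$ is residually $2$ and $\Omega_n\neq\Omega$.
\end{thm}

This step is essentially known. The chain comes from Grigorchuk's solution of the word problem and his proof that $\G$ is not finitely presented (see \cite[Chapter VIII]{Har}), and a version of it is used in \cite{Ben}. Grigorchuk and de la Harpe \cite{GH} showed that the standard finitely presented approximations of $\G$ are virtually direct products of free groups. Bartholdi and Cornulier \cite{BC} found in each of them a normal subgroup of $2$-power index that embeds in such a product. Our Lemma \ref{free} is a non-quantitative form of their induction. The corresponding chains for general contracting groups are studied in \cite{BGH}.

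\subsection*{Cohomology of the completion}

The passage to the completion is a general statement, unrelated to trees.

\begin{thm}\label{criterion}
Let $E$ be a finitely generated group, and let $N_0\le N_1\le\cdots$ be normal subgroups of $E$ with union $N$. Put $G=E/N$. If $E/N_n$ is residually $p$ and $N_n\ne N$ for every $n$, then $H^2(\widehat G_p,\F_p)$ is infinite.
\end{thm}

Its proof applies the familiar principle that relations of a pro-$p$ group are detected by invariant characters \cite[I.4.3]{Ser}. The contribution of this note is the observation that this principle and the classical chain together give Benli's theorem, including its cohomological form \cite[Theorem 5]{Ben}:

\begin{thm}\label{cohom}
The space $H^2(\hG,\F_2)$ has countably infinite dimension. The group $\hG$ has no finite presentation, either as a profinite group or as a pro-$2$ group.
\end{thm}

For comparison, Benli first finds presentations of the quotients of $\G$ by its level stabilizers. He computes their Schur multipliers by commutator calculus, following Grigorchuk's computation of $H_2(\G,\mathbb Z)$ \cite{Gri99}. He then passes to the limit using the branch structure and the congruence subgroup property. He also records Bartholdi's suggestion that the methods of \cite{BS} would shorten the multiplier computation. More recently, Anjos Teixeira and Kochloukova \cite[Theorem C]{AK} showed that $H_2(\G,\F_2)$ embeds in $H_2(\hG,\F_2)$. Together with \cite{Gri99} this also gives Theorem \ref{cohom}, but their work draws on Benli's multipliers. The proof below uses none of these results. It does not recover the presentations and multipliers of the finite quotients, which are separate results of \cite{Ben}.

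\section{Proofs of Theorems}

\subsection{The groups $\Gamma/\Omega_n$}

\begin{lem}\label{union}
The subgroups $\Omega_n$ form an ascending chain with union $\Omega$.
\end{lem}

\begin{proof}
The inclusions $\Omega_n\le\Omega_{n+1}$ and $\Omega_n\le\Omega$ are trivial for $n=0$. They follow for all $n$ by induction, using \eqref{rec} for the second.

Let $w\in\Omega$ have length $\ell$ in the generators $a,b,c,d$. We show by induction on $\ell$ that $w$ lies in some $\Omega_n$. The case $\ell=0$ is clear, and $\ell=1$ is excluded by \eqref{signs}. Let $\ell\ge2$. By \eqref{rec} we have $\psi(w)=(w_0,w_1)$ with $w_0,w_1\in\Omega$. A shortest word for $w$ alternates between $a$ and letters from $\{b,c,d\}$. Each of the latter contributes at most one letter to each $w_x$, and $a$ contributes none. So $w_0$ and $w_1$ have length at most $\lceil\ell/2\rceil<\ell$. By induction they lie in a common $\Omega_n$, and then $w\in\Omega_{n+1}$.
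\end{proof}

\begin{lem}\label{free}
Each $\Gamma/\Omega_n$ has a normal subgroup of finite $2$-power index that is torsion-free and residually $2$.
\end{lem}

\begin{proof}
For $n=0$ take the kernel of $\Gamma\to\{1,a\}\times\{1,b,c,d\}$. It has index $8$, and it is free by Kurosh's theorem.

If $M$ is such a subgroup of a group $H$, then $M\times M$ is such a subgroup of $H\wr C_2$, and $M\cap K$ is such a subgroup of any $K\le H$. By the definition of $\Omega_{n+1}$, the map $\psi$ induces an embedding of $\Gamma/\Omega_{n+1}$ in $(\Gamma/\Omega_n)\wr C_2$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}]
The first assertion is Lemma \ref{union}. Put $H=\Gamma/\Omega_n$ and let $M$ be the subgroup given by Lemma \ref{free}.

Let $L$ be normal of $2$-power index in $M$. It has finitely many $H$-conjugates, all normal of $2$-power index in $M$. Their intersection is therefore normal of $2$-power index in $H$, and it is contained in $L$. Since the subgroups $L$ intersect trivially, $H$ is residually $2$.

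If $\Omega_n=\Omega$, then $H=\G$ is a torsion group. This forces $M=1$, so $\G$ is finite, which is false.
\end{proof}

\subsection{The cohomology group $H^2(\hG,\F_2)$}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $P=\widehat E_p$ and let $R$ be the closure of the image of $N$ in $P$, so that $P/R=\widehat G_p$. The group $\Hom(P,\F_p)$ is finite because $E$ is finitely generated. By \eqref{five}, it suffices to show that $\Hom(R,\F_p)^P$ is infinite.

Fix $n$. By hypothesis there is a homomorphism $f$ from $E$ onto a finite $p$-group $Q$ such that $f(N_n)=1$ and $A=f(N)$ is nontrivial. Choose $B$ maximal among the normal subgroups of $Q$ properly contained in $A$. Then $A/B$ is a chief factor of a finite $p$-group, so it has order $p$ and is central in $Q/B$. The continuous extension of $f$ to $P$ maps $R$ onto $A$. Hence the composite
\[
\chi_n\colon R\longrightarrow A\longrightarrow A/B\cong\F_p
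\]
is a nonzero element of $\Hom(R,\F_p)^P$ that vanishes on the image of $N_n$.

A character equal to $\chi_n$ for infinitely many $n$ would vanish on the image of $N$. That image is dense in $R$, so the character would be zero. Thus the $\chi_n$ form an infinite set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cohom} and of the main theorem]
Every finite quotient of $\G$ is a $2$-group, so $\hG=\hG_2$ is pro-$2$. It is topologically generated by $a,b,c$, since $d=bc$. By \eqref{signs} it maps onto $\F_2^3$, so two generators do not suffice.

Theorems \ref{chain} and \ref{criterion} show that $H^2(\hG,\F_2)$ is infinite. It is countable, because each continuous cochain factors through one of the countably many finite quotients of $\G$.

Finally, suppose that $\hG=P/R$, where $P$ is a free profinite or free pro-$2$ group and $R$ is the closed normal subgroup generated by $r_1,\dots,r_m$. An element of $\Hom(R,\F_2)^P$ is determined by its values on the $r_i$. Moreover $H^2(P,\F_2)=0$, since freeness splits every profinite extension with kernel $\F_2$ and quotient $P$. Now \eqref{five} gives $|H^2(\hG,\F_2)|\le2^m$, a contradiction.
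\end{proof}

\end{document}
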